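# A short proof of White's theorem on the values of the Pukánszky invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that every non-empty subset of $\mathbb N\cup\{\infty\}$ is the Pukánszky invariant of a masa in any McDuff factor having a simple masa, and that every subset containing $\infty$ occurs in every McDuff factor. We give a short, self-contained proof. The multiplicities arise as indices of sublattices of $\mathbb Z^2$ in the irrational rotation factor, and the masas are automatically singular. A supplementary section strengthens White's statement about factors having a masa with invariant $\{n\}$.

## 1. Introduction

All Hilbert spaces and preduals are separable. We write $R$ for the hyperfinite II₁ factor and $\mathbb N_\infty=\{1,2,\dots,\infty\}$. A II₁ factor $N$ is *McDuff* if $N\cong N\bar\otimes R$.

Let $A$ be a masa in a II₁ factor $M$, let $J$ be the canonical conjugation of $L^2(M)$, and let $e_A$ be the projection onto $L^2(A)$. The *Pukánszky invariant* $\operatorname{Puk}(A)$ is the set of $m\in\mathbb N_\infty$ for which $(A\cup JAJ)'(1-e_A)$ has a non-zero summand of type $\mathrm I_m$. The masa is *simple* if $\operatorname{Puk}(A)=\{1\}$, and *singular* if it contains every unitary of $M$ that normalises it.

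### Known results

In $R$, Pukánszky [Pu] realised the finite singletons, and Neshveyev and Størmer [NS] realised all sets containing $1$. Sinclair and Smith [SS] found further values, and with Dykema [DSS] realised all sets containing $\infty$. The definitive result is due to White.

**Theorem 1** ([W, Corollary 6.2 and Theorem 6.7]). *Let $N$ be a McDuff II₁ factor and let $\emptyset\ne E\subset\mathbb N_\infty$. Suppose that either*

*(a) $N$ has a simple masa, or*

*(b) $\infty\in E$.*

*Then $N$ has a singular masa with Pukánszky invariant $E$.*

In case (a), White obtains singularity when the given simple masa is singular [W, Corollary 6.3]. Popa later showed that this can always be arranged [Po, Theorem 0.2]. White's is the only proof of Theorem 1 that I know of.

### What is new

We prove the following statement directly.

**Theorem 2.** *Let $A_0$ be a masa in a II₁ factor $N$ and let $\emptyset\ne E\subset\mathbb N_\infty$. There is a singular masa $A\subset N\bar\otimes R$ with*
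$$E\subset\operatorname{Puk}(A)\subset E\cup\big(E\cdot\operatorname{Puk}(A_0)\big).$$

*Proof of Theorem 1.* For (a), take $A_0$ simple. For (b), apply Theorem 2 to any masa and the set $\{\infty\}$. This gives a masa in $N\cong N\bar\otimes R$ with invariant $\{\infty\}$. Now apply Theorem 2 to this masa and $E$. ∎

We keep White's plan, which he traces to Tauer [T]: tensor repeatedly with $R$, and let a partition of the old masa select masas in the new tensor factor. The pattern $(n,1,1)$ of multiplicities for three masas and the dyadic picture are also his. The simplifications are these.

1. **The three masas are generated by $u$, $v$ and $uv^n$ in the rotation factor.** Their multiplicities are read off from the standard basis. This replaces the infinite products of automorphisms and the inductive trace computation in [W, Lemmas 3.1–3.3].
2. **Each stage uses a single Haar function.** It takes three values, so three masas suffice. The families with a prescribed matrix of mixed invariants [W, Theorem 3.5] and the multi-indexed systems of projections [W, §4] are not needed.
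3. **One slice-map lemma handles every limit.** It shows both that $A$ is a masa and that multiplicities persist, with no tracking of abelian projections and partial isometries as in [W, §5].
4. **Singularity follows from the same basis.** We need no previously constructed singular masa, no theorem on tensor products of singular masas, and no theory of Cartan masas.

The proof occupies Sections 2 and 3. Section 4, which is not needed for Theorem 1, proves an exact formula.

**Theorem 3.** *Let $A_0\subset N$ and $E$ be as in Theorem 2, and let $m\in\mathbb N_\infty$. There is a masa $A\subset N\bar\otimes R$ with $\operatorname{Puk}(A)=E\cup m\cdot\operatorname{Puk}(A_0)$.*

So if a McDuff factor has a masa with invariant $\{n\}$, then every set containing at least one multiple of $n$ occurs. This includes the sets $n\cdot E$ of [W, Theorem 6.1]. For $n>1$ that statement appears to need an additional argument. The formula [W, Theorem 5.4] from which it is deduced has terms with $i^{(0)}=j^{(0)}$, and for $E=\{1\}$ it gives $\{1,n\}$. This does not affect White's proof of Theorem 1.

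## 2. Two lemmas

We use elementary multiplicity theory [KR, §9.3]. Let $\ell^2_m$ be the Hilbert space of dimension $m\in\mathbb N_\infty$. An abelian von Neumann algebra $\mathcal B\subset B(H)$ has *multiplicity $m$* if it is unitarily equivalent to $1\otimes\mathcal C$ on $\ell^2_m\otimes K$, with $\mathcal C$ a masa of $B(K)$. Equivalently, $\mathcal B'$ is of type $\mathrm I_m$.

A projection $r\in\mathcal B$ has multiplicity $m$ if $\mathcal Br$ does on $rH$; we allow $r=0$. This property passes to subprojections and orthogonal sums in $\mathcal B$. Every projection of $\mathcal B$ is uniquely a sum of projections of multiplicities $1,2,\dots,\infty$. Tensor products of masas are masas, and multiplicities multiply under tensor products.

For masas $B,C$ in a finite factor $M$, put
$$\mathcal A(B,C)=(B\cup JCJ)''\subset B(L^2(M)).$$
For a masa $A$, the space $L^2(A)$ consists exactly of the vectors commuting with $A$, and $e_A$ is a projection of multiplicity $1$ in $\mathcal A(A,A)$. The set $\operatorname{Puk}(A)$ consists of the multiplicities of non-zero projections under $1-e_A$.

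**Lemma 4 (limits).** *Let $P=P_0\bar\otimes P_1\bar\otimes\cdots$. Here either the $P_k$ are finite factors and the product is taken along the traces, or $P_k=B(H_k)$ and $P=B(\bigotimes_k H_k)$, with the product taken along unit vectors. Let $B_k\subset P_0\bar\otimes\cdots\bar\otimes P_k$ be an increasing sequence of abelian von Neumann algebras, and put $B=\bigvee_kB_k$.*

*(a) If each $B_k$ is a masa in $P_0\bar\otimes\cdots\bar\otimes P_k$, then $B$ is a masa in $P$.*

*(b) In the second setting, suppose that each $B_k$ has multiplicity $m$ on $H_0\otimes\cdots\otimes H_k$ and lies in $B_0\bar\otimes P_1\bar\otimes\cdots\bar\otimes P_k$. Then $B$ has multiplicity $m$.*

*Proof.* (a) Let $\Phi_k:P\to P_0\bar\otimes\cdots\bar\otimes P_k$ be the conditional expectation that applies the product state to the remaining factors. If $T\in P$ commutes with $B$, then $\Phi_k(T)$ commutes with $B_k$, so it lies in $B_k$. Since $\Phi_k(T)\to T$ weakly, $T\in B$.

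(b) Write $H_0=\ell^2_m\otimes K$ and $B_0=1\otimes C_0$. Then $B_k=1\otimes C_k$ for increasing abelian algebras $C_k$, and $B=1\otimes\bigvee_k C_k$. If $m=\infty$, this already proves the claim. If $m<\infty$, each $C_k$ must have multiplicity $1$, and (a) applies to the $C_k$. ∎

We abbreviate the indices $1,0,-1$ to $+,0,-$.

**Lemma 5 (three masas).** *For each $n\in\mathbb N_\infty$ there are masas $D^+,D^0,D^-$ in $R$ such that $\mathcal A(D^i,D^j)$ has multiplicity $n$ if $ij=-1$, and multiplicity $1$ otherwise. Moreover, as a $D^+$–$D^-$ bimodule,*
$$L^2(R)\cong L^2(D^+)\otimes\ell^2_n\otimes L^2(D^-).\tag{1}$$

*Proof.* Let $n<\infty$. Realise $R$ as the crossed product $L^\infty(\mathbb T)\rtimes\mathbb Z$ by an irrational rotation. It is generated by unitaries $u,v$ with $vu=\lambda uv$, where $\lambda$ is not a root of unity, and $\{u^av^b:a,b\in\mathbb Z\}$ is an orthonormal basis of $L^2(R)$. Put $w=uv^n$ and
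$$D^+=\{u\}'',\qquad D^0=\{v\}'',\qquad D^-=\{w\}''.$$

Up to a scalar of modulus one, $u^av^cw^b$ equals $u^{a+b}v^{c+nb}$. By division with remainder,
$$\{u^av^cw^b:\ a,b\in\mathbb Z,\ 0\le c<n\}$$
is therefore an orthonormal basis. This proves (1) and gives multiplicity $n$ for the pair $(+,-)$. In the same way, the orthonormal bases $\{u^av^b\}$ and $\{w^av^b\}$ give multiplicity $1$ for $(+,0)$ and $(-,0)$. Conjugation by $J$ reverses the order of a pair.

For the pairs $(i,i)$, let $(s,t)$ be $(u,v)$, $(v,u)$ or $(w,v)$. The operator $\xi\mapsto s\xi s^*$ acts by distinct scalars on the spaces $K_b=\overline{\operatorname{span}}\{s^at^b:a\in\mathbb Z\}$, whose direct sum is $L^2(R)$. Its fixed space is $K_0=L^2(\{s\}'')$, so $\{s\}''$ is a masa. The projections onto the $K_b$ lie in $\mathcal A(\{s\}'',\{s\}'')$. Each has multiplicity $1$, because left multiplication by $s$ is the bilateral shift on $K_b$.

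For $n=\infty$, take the infinite tensor powers of the three masas for $n=2$. By Lemma 4(a) they are masas, and the pairs of multiplicity $1$ keep that multiplicity. The isomorphism (1) for $n=2$ sends the trace vector to $1\otimes\delta_0\otimes1$. Its infinite tensor power is thus (1) with the infinite-dimensional middle factor $(\ell^2_2)^{\otimes\infty}$. ∎

## 3. Proof of Theorem 2

### Haar functions

Give $X=\{0,1\}^{\mathbb N}$ the fair-coin measure. Every masa in a II₁ factor is isomorphic to $L^\infty(X)$ by a trace-preserving map.

Let $\Omega=X\times X\times\cdots$, with points $x=(x_0,x_1,\dots)$. List all the binary digits of all the $x_j$ as $\varepsilon_0,\varepsilon_1,\dots$, in such a way that $\varepsilon_d$ is a digit of one of $x_0,\dots,x_d$. A *cylinder of length $d\ge0$* is a subset of $\Omega$ obtained by prescribing $\varepsilon_0,\dots,\varepsilon_{d-1}$. List the cylinders as $C_1=\Omega,C_2,\dots$ in order of length, so that $C_k$ has length $d(k)<k$. The Haar functions
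$$h_k=(-1)^{\varepsilon_{d(k)}}1_{C_k}\qquad(k\ge1)$$
have two properties.

- **(H1)** The function $h_k$ depends only on $x_0,\dots,x_{k-1}$.
- **(H2)** For $x\ne y$ there is exactly one $k$ with $h_k(x)h_k(y)=-1$. It is the one for which $C_k$ is the smallest cylinder containing both points.

Call $k$ *inner* if $\varepsilon_{d(k)}$ is not a digit of $x_0$. There are infinitely many inner indices. Choose $n_k\in E$ for all $k\ge1$ so that every element of $E$ occurs at some inner index.

### The masa

Let $R_k$ be a copy of $R$, with masas $D_k^+,D_k^0,D_k^-$ given by Lemma 5 for $n=n_k$. Put
$$M_k=N\bar\otimes R_1\bar\otimes\cdots\bar\otimes R_k,\qquad M=N\bar\otimes R_1\bar\otimes R_2\bar\otimes\cdots\cong N\bar\otimes R.$$

Identify $A_0$ with $L^\infty(X)$. Suppose we have a masa $A_{k-1}=L^\infty(X^k)$ in $M_{k-1}$. By (H1) it contains the projections $p_k^i=1_{\{h_k=i\}}$. Define
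$$A_k=\bigoplus_{i\in\{+,0,-\}}A_{k-1}p_k^i\ \bar\otimes\ D_k^i.\tag{2}$$
This is a masa in $M_k$ containing $A_{k-1}$. Identifying each $D_k^i$ with $L^\infty(X)$ identifies $A_k$ with $L^\infty(X^{k+1})$, compatibly with the trace and with the previous identification. By Lemma 4(a),
$$A=\bigvee_kA_k=L^\infty(\Omega)$$
is a masa in $M$.

Write $\mathcal A_k=\mathcal A(A_k,A_k)$, acting on $L^2(M_k)$. We identify an operator $T$ with $T\otimes1$, so that the $\mathcal A_k$ increase and generate $\mathcal A=\mathcal A(A,A)$. Put
$$z_k=p_k^+Jp_k^-J+p_k^-Jp_k^+J\in\mathcal A_{k-1}.$$
We claim that the $z_k$ are pairwise orthogonal projections with
$$\sum_{k\ge1}z_k=1-e_A.\tag{3}$$

By (H2), the rectangles $\{h_k=\pm1\}\times\{h_k=\mp1\}$ are pairwise disjoint. Two disjoint rectangles have disjoint first sides or disjoint second sides, which gives orthogonality. Each $z_k$ clearly kills $L^2(A)$.

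Conversely, suppose that every $z_k$ kills $\xi$. If $C,C'$ are distinct cylinders of equal length, then $C\times C'$ lies in one of the rectangles, so $1_C\xi1_{C'}=0$. Hence $1_C\xi=1_C\xi1_C=\xi1_C$ for every cylinder $C$. Thus $\xi$ commutes with $A$ and lies in $L^2(A)$. This proves (3).

### The invariant

By (2),
$$\mathcal A_l=\bigoplus_{i,j}\big(\mathcal A_{l-1}\,p_l^iJp_l^jJ\big)\ \bar\otimes\ \mathcal A(D_l^i,D_l^j).\tag{4}$$
Lemma 5 therefore gives the following rule.

> Passing from $\mathcal A_{l-1}$ to $\mathcal A_l$ multiplies multiplicities by $n_l$ under $z_l$, and leaves them unchanged under $1-z_l$.

Let $r\in\mathcal A_0$ have multiplicity $m$, and fix $k\ge1$. By the rule, $r(1-z_1)\cdots(1-z_{k-1})$ has multiplicity $m$ in $\mathcal A_{k-1}$, and hence so does its subprojection $rz_k$. So $rz_k$ has multiplicity $mn_k$ in $\mathcal A_k$. Being orthogonal to all later $z_l$, it keeps this multiplicity in every $\mathcal A_l$ with $l\geq k$. By (4), Lemma 4(b) applies with $H_0=rz_kL^2(M_k)$, and shows that
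$$rz_k\text{ has multiplicity }mn_k\text{ in }\mathcal A.\tag{5}$$

The identity of $\mathcal A_0$ is the sum of $e_{A_0}$, which has multiplicity $1$, and of projections with multiplicities in $\operatorname{Puk}(A_0)$. Thus (3) and (5) give
$$\operatorname{Puk}(A)\subset E\cup\big(E\cdot\operatorname{Puk}(A_0)\big).$$

On $L^2(M)$, the range of $e_{A_0}$ is $L^2(P)$, where $P=A_0\bar\otimes R_1\bar\otimes R_2\bar\otimes\cdots$. This algebra contains $A$ and has centre $A_0$. If $k$ is inner, flipping the digit $\varepsilon_{d(k)}$ shows that $p_k^+$ and $p_k^-$ have the same non-zero conditional expectation onto $A_0$. They therefore have the same central support in $P$, so $p_k^+Pp_k^-\ne0$. Hence $e_{A_0}z_k\ne0$, and $n_k\in\operatorname{Puk}(A)$ by (5). This proves $E\subset\operatorname{Puk}(A)$.

### Singularity

Let $g\in M$ be a unitary normalising $A$. Fix $k$ and put $\xi=p_k^+gp_k^-$. By (2),
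$$p_k^+D_k^+\subset A,\qquad Ap_k^-\subset Q:=M_{k-1}\bar\otimes D_k^-\bar\otimes R_{k+1}\bar\otimes\cdots.$$
Choose unitaries $a_j\in D_k^+$ tending weakly to $0$, and put $b_j=g^*(a_jp_k^+)g\,p_k^-$. These are contractions in $Ap_k^-\subset Q$, and $\xi b_j=a_j\xi$.

By (1), we can write $L^2(M)=L^2(D_k^+)\otimes K$, where left multiplication by $D_k^+$ acts on the first factor and right multiplication by $Q$ acts on the second. The operators $\eta\mapsto a_j^*\eta b_j$ thus have the form $a_j^*\otimes T_j$ with $\|T_j\|\le1$, so they tend weakly to $0$. They all fix $\xi$, so $\xi=0$.

The same argument for $g^*$ gives $p_k^-gp_k^+=0$. Hence every $z_k$ kills $g$, and $g\in A$ by (3). This completes the proof of Theorems 2 and 1. ∎

## 4. Supplement: proof of Theorem 3

For the exact formula we replace the three masas by a continuous family. It is built from two-site automorphisms of the kind used in [W, §3], which are also familiar from graph states in quantum information. We use standard reduction theory [D, Part II, Chapter 3]: generated algebras and commutants over the diagonal algebra are computed fibrewise, and a direct integral of type $\mathrm I_m$ algebras is of type $\mathrm I_m$.

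**Lemma 6.** *For each $n\in\mathbb N_\infty$ there are a masa $D\subset R$ and a pointwise $\|\cdot\|_2$-continuous family $(\theta_{a,b})_{a,b\in X}$ of automorphisms of $R$ with the following property. The algebra $\mathcal A(\theta_{a,b}D,\theta_{a',b'}D)$ has multiplicity $n$ if $a=a'$ and $b\ne b'$, and multiplicity $1$ otherwise.*

*Proof.* For $n=1$, take $D=D^0$ from Lemma 5 and $\theta_{a,b}=\mathrm{id}$.

Let $2\le n<\infty$. Let $V$ be the set of pairs of finite binary words, and write $R=\bigotimes_{s\in V}M_n(\mathbb C)$. The factor at $s$ is generated by unitaries $u_s,v_s$ of order $n$ with $v_su_s=e^{2\pi i/n}u_sv_s$. Let $D=\{u_s:s\in V\}''$.

Write $a|i$ for the word $a_1\cdots a_i$. Define a graph $G_{a,b}$ on $V$ by joining
$$(a|i,\ b|j)\quad\text{to}\quad(a|(i+1),\ b|j)\qquad\text{whenever }i,j\ge0\text{ and }i\equiv b_{j+1}\pmod 2.$$
Each vertex has at most one neighbour. Let $\theta_{a,b}$ send $u_s$ to $u_sv_t$ if $s$ has a neighbour $t$, and fix all other generators. This preserves the relations and defines a tensor product of automorphisms of matrix algebras. The image of each generator depends on only finitely many digits of $a$ and $b$, which gives continuity.

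The two masas $\theta_{a,b}D$ and $\theta_{a',b'}D$ split as tensor products over the connected components of $G_{a,b}\cup G_{a',b'}$. A finite component contributes two masas of a matrix algebra $F$. Such a pair has multiplicity $1$, since $\dim eFf=1$ for minimal projections $e,f$. By Lemma 4(a), all the finite components together have multiplicity $1$.

An infinite component has constant second word, and contains infinitely many vertices having a neighbour in each graph, with the two neighbours distinct. This forces $a=a'$. It also forces the second word to be $b|j=b'|j$ with $b_{j+1}\ne b'_{j+1}$. So an infinite component exists only when $a=a'$ and $b\ne b'$. In that case there is exactly one, the ray $\{(a|i,b|j):i\ge0\}$.

Index this ray by $i$. For each $i$, one of the two masas has the generator $u_iv_{i-1}$ and the other has $u_iv_{i+1}$, where $v_{-1}=1$. Modulo scalars, the monomials on the ray form a free $\mathbb Z/n$-module with basis $v_0,u_0,v_1,u_1,\dots$. The list
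$$v_0,\quad u_0,\quad u_0v_1,\quad u_1v_0,\quad u_1v_2,\quad u_2v_1,\quad\dots$$
is unitriangular with respect to this basis, so it is also a basis. Hence the products $g\,v_0^c\,g'$ form an orthonormal basis, where $0\le c<n$ and $g,g'$ run over the monomials in the generators of the first and second masa. As in (1), the ray contributes multiplicity $n$.

For $n=\infty$, use $2\times2$ matrices and countably many disjoint copies of $V$ and its graphs. There is then either no ray or infinitely many, and we conclude as in Lemma 5. ∎

*Proof of Theorem 3.* Put $n_0=m$, and list $E$ as $n_1,n_2,\dots$, allowing repetitions. Keep the factors $M_k$ and $M$ of Section 3, and identify $A_0$ with $L^\infty(X)$.

Suppose we have a masa $A_k=L^\infty(X^{k+1})$ in $M_k$. Apply Lemma 6 in $R_{k+1}$ with $n=n_k$, and call its masa $D_{k+1}$. Embed $X^k$ in $X$ by interlacing digits, taking $X^0$ to be a point. For $x\in X^{k+1}$, put $\theta_x=\theta_{(x_0,\dots,x_{k-1}),\,x_k}$. The field $(\theta_x)$ defines a trace-preserving automorphism $\Theta_{k+1}$ of
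$$A_k'\cap M_{k+1}=L^\infty(X^{k+1},R_{k+1})$$
that fixes $A_k$ pointwise. Thus
$$A_{k+1}=\Theta_{k+1}(A_k\bar\otimes D_{k+1})\cong L^\infty(X^{k+2})$$
is a masa in $M_{k+1}$ containing $A_k$. By Lemma 4(a), $A=\bigvee_kA_k$ is a masa in $M$. Define $\mathcal A_k$ and $\mathcal A$ as before.

On $L^2(M)$, the projection $e_{A_k}$ has as its range the vectors commuting with $A_k$. These projections decrease to $e_A$. Hence $1-e_A=\sum_{k\ge0}q_k$, where
$$q_0=1-e_{A_0},\qquad q_k=e_{A_{k-1}}-e_{A_k}\quad(k\ge1).$$
The multiplicities under $q_0$ in $\mathcal A_0$ form $\operatorname{Puk}(A_0)$. For $k\ge1$, the automorphism $\Theta_k$ identifies $q_kL^2(M_k)$ with the $A_{k-1}\bar\otimes D_k$-bimodule
$$L^2(A_{k-1})\otimes\big(L^2(R_k)\ominus L^2(D_k)\big).$$
Taking $(a,b)=(a',b')$ in Lemma 6 shows that $D_k$ is simple. So $q_k$ is non-zero and has multiplicity $1$ in $\mathcal A_k$.

The left and right actions of $C(X^{l+1})$ give a disintegration $L^2(M_l)=\int^\oplus H_{x,y}\,d\mu(x,y)$ over $X^{l+1}\times X^{l+1}$, with diagonal algebra $\mathcal A_l$. A vector commutes with $A_k$, for $k\le l$, exactly when it is supported where $x_i=y_i$ for all $i\le k$. So $q_l$ is the indicator of
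$$\{(x,y):x_i=y_i\text{ for all }i<l,\ x_l\ne y_l\}.$$
The algebra $\mathcal A_{l+1}$ is generated by $\mathcal A_l$ and the fields $\theta_x(d)$ and $J\theta_y(d)J$, for $d\in D_{l+1}$. Therefore
$$\mathcal A_{l+1}=\int^\oplus 1_{H_{x,y}}\otimes\mathcal A(\theta_xD_{l+1},\theta_yD_{l+1})\,d\mu(x,y).$$

By Lemma 6, passing from $\mathcal A_l$ to $\mathcal A_{l+1}$ multiplies multiplicities by $n_l$ under $q_l$ and leaves them unchanged under $1-q_l$. Apply Lemma 4(b) as in the proof of (5). In $\mathcal A$, the multiplicities under $q_0$ form $m\cdot\operatorname{Puk}(A_0)$, and $q_k$ has multiplicity $n_k$ for each $k\ge1$. Hence $\operatorname{Puk}(A)=E\cup m\cdot\operatorname{Puk}(A_0)$. ∎

## References

[D] J. Dixmier, *Von Neumann Algebras*, North-Holland, 1981.

[DSS] K. Dykema, A. Sinclair and R. Smith, *Values of the Pukánszky invariant in free group factors and the hyperfinite factor*, J. Funct. Anal. 240 (2006), 373–398.

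[KR] R. Kadison and J. Ringrose, *Fundamentals of the Theory of Operator Algebras*, Vol. II, Academic Press, 1986.

[NS] S. Neshveyev and E. Størmer, *Ergodic theory and maximal abelian subalgebras of the hyperfinite factor*, J. Funct. Anal. 195 (2002), 239–261.

[Po] S. Popa, *Constructing MASAs with prescribed properties*, arXiv:1610.08945.

[Pu] L. Pukánszky, *On maximal abelian subrings of factors of type II₁*, Canad. J. Math. 12 (1960), 289–296.

[SS] A. Sinclair and R. Smith, *The Pukánszky invariant for masas in group von Neumann factors*, Illinois J. Math. 49 (2005), 325–343.

[T] R. J. Tauer, *Maximal abelian subalgebras in finite factors of type II*, Trans. Amer. Math. Soc. 114 (1965), 281–308.

[W] S. White, *Values of the Pukánszky invariant in McDuff factors*, J. Funct. Anal. 254 (2008), 612–631. Numbering refers to arXiv:math/0609269.
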